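# The Two-Sensor Vector Gaussian CEO Problem over Bit Pipes and over the MIMO Multiple-Access Channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two sensors observe correlated Gaussian sources, and a receiver estimates a linear function of them. For scalar sources and noiseless links, structured codes are known to come within a bounded gap of the rate region. We consider vector sources under a covariance distortion constraint, a setting that contains the two-agent vector Gaussian CEO problem. The sensors use either bit pipes or a multiple-input multiple-output (MIMO) multiple-access channel. We give three explicit inequalities for the first case and four for the second. They characterize the optimal performance up to absolute constant factors in distortion and power. The factors do not depend on the covariances, the channel matrices, the dimensions or the bandwidth ratio. The scheme reduces the sources to private messages and one modulo sum. The sum is computed over the channel by a joint triangularization with proportional diagonals. Finally, we show that no formula of this kind exists for three sensors, even for the pre-log of the sum-rate.

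## I. Introduction

Distributed compression of a linear function, as posed by Krithivasan and Pradhan [1], concerns the target
$$u=f_1s_1+f_2s_2,\tag{1}$$
where $s_1$ and $s_2$ are jointly Gaussian scalars observed by separate sensors. A receiver estimates $u$ from rate-limited descriptions.

It was shown in [1] that lattice codes, used in the manner of Körner and Marton [2], can outperform Gaussian quantization and binning. Wagner [3] proved one-bit gaps in several cases. Maddah-Ali and Tse [4] obtained a bounded-gap region with a layered scheme.

When the sensors share a Gaussian multiple-access channel (MAC), separating source and channel coding is no longer optimal. Uncoded transmission is optimal in some scalar cases with matched bandwidth [5], [6]. Lattice schemes were developed for sums and differences of scalar sources [7], [8], and a constant-factor result is known for sums of independent ones [9].

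The vector counterpart of these problems is
$$u=F_1s_1+F_2s_2,\qquad y=H_1x_1+H_2x_2+z,\tag{2}$$
with the error covariance bounded by a matrix $D$. Already with bit pipes in place of the channel, this includes the two-agent vector Gaussian CEO problem [10]. Outer bounds for that problem were derived in [11], [12]. The one-helper case [13] and the logarithmic-loss variant [14] have been solved. To our knowledge, no uniform approximation was known for the general problem, with or without the channel.

There are two difficulties. The first is that the cut-set bounds can be arbitrarily loose. Over finite fields, Sun [15] showed that the two-user rate region involves the intersection of three subspaces. Gaussian sources have no such exact intersection, since observations may nearly coincide, to different degrees in different directions.

The second is that part of the target has to be computed over the channel. This requires one structured code to fit two different effective channel matrices. If they are triangularized separately, with diagonals $\{T_{k;ii}\}$, the rate is governed by
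$$\sum_i\log\min_k T_{k;ii}.\tag{3}$$
Khina, Kochman and Erez [16] met this per-element bottleneck in the dirty MIMO MAC. They removed it by a joint triangularization [17] whose diagonals are proportional, with each transmitter pre-cancelling its own off-diagonal terms. The sum and the minimum in (3) may then be exchanged, so that only determinants matter.

In this work we apply that idea to (2). Define
$$\mathrm C(G)=\tfrac12\log\det(I+G),\qquad \omega(G_1,G_2)=\mathrm C(G_1)+\mathrm C(G_2)-\mathrm C(G_1+G_2).$$
We call $\omega$ the *overlap*. For the sources, it bounds the rate of the part that must be delivered as a sum. For the channel, it bounds from below the two determinants that govern the joint triangularization.

The resulting conditions are (6) for bit pipes and (9) for the MAC. They are necessary and sufficient up to absolute constant factors. The factors are large and have not been optimized, and we do not determine the exact regions.

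Section II defines the problem, and Sections III and IV collect the matrix and coding tools. Bit pipes are treated in Section V and the MIMO MAC in Section VI. Section VII gives the negative result for three sensors, and Section VIII concludes.

## II. Problem Statement

The pairs $(s_1[\ell],s_2[\ell])$, $\ell=1,\dots,n$, are i.i.d. zero-mean jointly Gaussian real vectors with an arbitrary, possibly singular, covariance. The target and the channel are given by (2), where $z$ is white Gaussian noise of identity covariance. All matrices are arbitrary and known everywhere. Logarithms are to base 2, and $\bar k=3-k$ denotes the other sensor.

Fix a bandwidth ratio $b>0$. Sensor $k$ maps $s_k^n$ to at most $bn$ channel inputs, and the receiver maps the outputs to an estimate $\hat u^n$. We write $\mathcal M(e)=\mathbb E[ee^T]$.

**Definition 1 (Achievability).** Let $D\succ0$. The triple $(D,P_1,P_2)$ is *achievable* if for every $\epsilon>0$ there is a code with
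$$\frac1n\sum_\ell\mathcal M(u[\ell]-\hat u[\ell])\preceq(1+\epsilon)D,\qquad \frac1{bn}\sum_\ell\mathbb E\|x_k[\ell]\|^2\le(1+\epsilon)P_k .$$
In the bit-pipe problem, sensor $k$ instead sends at most $n(R_k+\epsilon)$ bits. The set of pairs $(R_1,R_2)$ that achieve $D$ is denoted by $\mathcal R^*(D)$.

*Remark 1.* In the CEO problem the receiver estimates a hidden vector $v$ that is jointly Gaussian with the observations. Put $u=\mathbb E[v\mid s_1,s_2]$. The error covariance for $v$ equals $\operatorname{Cov}(v\mid s_1,s_2)$ plus that for $u$. Our results therefore apply to the excess distortion. Two-terminal source coding is the case $u=(s_1,s_2)$.

*Remark 2.* Shared randomness does not enlarge these regions. The mean distortion matrix and powers of a randomized code are a convex combination of those of finitely many deterministic codes, which can be concatenated. We use randomized codes for the inner bounds and deterministic codes for the outer bounds.

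For a symmetric matrix, $[\cdot]^+$ replaces the negative eigenvalues by zero.

**Definition 2 (Source rates).** Let
$$\Sigma_0=\operatorname{Cov}(u),\qquad\Sigma_1=\operatorname{Cov}(u\mid s_2),\qquad\Sigma_2=\operatorname{Cov}(u\mid s_1),$$
and let $\Gamma_k(D)=[D^{-1/2}\Sigma_kD^{-1/2}-I]^+$. Define
$$\rho_k(D)=\mathrm C(\Gamma_k(D)),\quad k=0,1,2,\qquad \rho_\oplus(D)=\omega(\Gamma_1(D),\Gamma_2(D)).$$

The source and channel codes will be joined as follows.

**Definition 3 (Interface).** An *interface* of rates $(R_1,R_2,R_\oplus)$ over a prime field $\mathbb F_q$ takes from sensor $k$ a private string of rate $R_k$ and a string $w_k$ of rate $R_\oplus$. It delivers both private strings and $w_1+w_2$. Its error probability vanishes with the blocklength, uniformly over the inputs.

## III. Background: Joint Triangularization and the Overlap

### A. Joint Matrix Triangularization

We use the joint equi-diagonal triangularization (JET) of [17], [16], stated without normalizing the determinants.

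Let $M_1$ and $M_2$ have $d$ rows and rank $d$. There exist an orthogonal matrix $U$, and matrices $V_1,V_2$ with $d$ orthonormal columns, such that the matrices
$$T_k=U^TM_kV_k$$
are lower triangular with positive diagonals, $\prod_iT_{k;ii}^2=\det(M_kM_k^T)$, and the ratio $T_{1;ii}/T_{2;ii}$ does not depend on $i$. Consequently,
$$\sum_{i=1}^d\log\min_kT_{k;ii}=\min_k\tfrac12\log\det(M_kM_k^T).\tag{4}$$

### B. The Overlap of Two Matrices

**Lemma 1.** Let $G_1,G_2\succeq0$. The overlap is non-decreasing in each argument, and $0\le\omega(G_1,G_2)\le\min_k\mathrm C(G_k)$. Moreover, let $A_k=I+G_k$, and let $\beta_1\ge\beta_2\ge\cdots$ be the eigenvalues of $B=(A_1^{-1}+A_2^{-1})^{-1}$. Then
$$\tfrac12\sum_i\left[\log(\beta_i/2)\right]^+\le\omega(G_1,G_2).\tag{5}$$

*Proof.* The gradient of $\omega$ in $G_1$ is a positive multiple of $(I+G_1)^{-1}-(I+G_1+G_2)^{-1}\succeq0$, and $\omega(0,G_2)=0$. This gives monotonicity and the lower bound. The upper bound holds because $\mathrm C$ is monotone.

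Put $L_k=I-A_k^{-1}$, so that $0\preceq L_k\prec I$. Let $\sigma_1\ge\sigma_2\ge\cdots$ be the singular values of $X=L_1^{1/2}L_2^{1/2}$. Since $I+G_1+G_2=A_1(I-L_1L_2)A_2$,
$$\omega(G_1,G_2)=-\tfrac12\sum_i\log(1-\sigma_i^2).$$
The non-zero eigenvalues of $L_1+L_2$ are those of the left-hand matrix in
$$\begin{bmatrix}L_1&X\\X^T&L_2\end{bmatrix}\preceq\begin{bmatrix}I&X\\X^T&I\end{bmatrix}.$$
The right-hand matrix has eigenvalues $1\pm\sigma_i$, so the $i$-th largest eigenvalue of $L_1+L_2$ is at most $1+\sigma_i$. As $B^{-1}=2I-L_1-L_2$, we obtain
$$1/\beta_i\ge1-\sigma_i\ge(1-\sigma_i^2)/2,$$
which gives (5). ∎

In particular, all four rates of Definition 2 are non-increasing when $D$ is scaled up.

## IV. Background: Scalar Structured Codes

The two tools of this section are standard; see [18]. We include proofs to fix the constants.

### A. Modulo Channels

**Lemma 2.** Let $\Lambda>\sqrt{60}$, and let $q\ge10\Lambda$ be prime. Let $c(w)\in\mathbb F_q^n$ be a linear code of rate at most $\frac12\log(\Lambda^2/60)$ with a uniformly random generator matrix. Let $\tilde z^n$ be i.i.d., independent of the code, with second moment at most 3. Then every $w$ can be decoded from $\frac\Lambda qc(w)+\tilde z^n \bmod\Lambda$ with vanishing error probability.

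*Proof.* Look for a unique message whose codeword lies within distance $1.8\sqrt n$ of the output, modulo $\Lambda$. The true message qualifies with probability tending to one.

For any other message, the codeword difference is uniform on $\mathbb F_q^n$ and independent of the noise. Surround each grid point by a cube of side $\Lambda/q\le0.1$. The probability that this message qualifies is then at most the volume of a ball of radius $1.85\sqrt n$ divided by $\Lambda^n$. This is at most $(2\pi e\cdot1.85^2/\Lambda^2)^{n/2}$. Since $2\pi e\cdot1.85^2<59$, the union bound completes the proof. ∎

### B. Refining an Estimate

For $\Phi\succeq0$ and $\Psi\succ0$, let $\mathrm R(\Phi,\Psi)=\frac12\sum_i[\log\lambda_i]^+$, where $\lambda_i$ are the eigenvalues of $\Psi^{-1}\Phi$. When $\Phi\succeq\Psi$, this equals $\frac12\log(\det\Phi/\det\Psi)$.

**Lemma 3.** Let $v$ be a sum of $\nu\in\{1,2\}$ vectors $v^{(j)}$, and let $\mathcal M(v-\tilde v)\preceq\Phi$. Fix $\Psi\succ0$. Using independent dithers $\theta$, each $v^{(j)}$ can be mapped separately to an integer vector so that the sum $a$ of these vectors has the following properties.

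1. Either $a$ has no entries, or $H(a\mid\tilde v,\theta)<\mathrm R(\Phi,\Psi)$.
2. A linear function $\hat v$ of $(a,\tilde v,\theta)$ satisfies $\mathcal M(v-\hat v)\preceq3\nu\Psi$.

*Proof.* Change coordinates so that $\Psi=I$ and $\Phi=\operatorname{diag}(\lambda_i)$. Call $i$ *active* if $\lambda_i>3\nu$. For active $i$, let
$$a_i=\sum_j\operatorname{round}\big(v^{(j)}_i/6+\theta^{(j)}_i\big),\qquad \xi_i=a_i-\sum_j\theta_i^{(j)},$$
with dithers uniform on $[0,1)$. Then $6\xi_i=v_i+e_i$. The errors $e_i$ have mean zero and variance $3\nu$, and they are independent of each other and of $(v,\tilde v)$.

Take $\hat v_i=6\xi_i$ for active $i$, and $\hat v_i=\tilde v_i$ otherwise. The error matrix is block diagonal with both blocks at most $3\nu I$. This proves 2).

The fractional part $\{\xi_i\}$ is a function of $\theta$, and it is uniform and independent of $\tilde v$. Hence
$$H(a_i\mid\tilde v,\theta)\le H(\lfloor\xi_i\rfloor\mid\tilde v,\{\xi_i\})=h(\xi_i\mid\tilde v)\le\tfrac12\log\frac{2\pi e(\lambda_i+3\nu)}{36}<\tfrac12\log\lambda_i,$$
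because $4\pi e<36$. Summing over the active $i$ proves 1). ∎

We also use linear Slepian–Wolf coding [19]. If $(a[\ell],\zeta[\ell])$ are i.i.d. with $a[\ell]\in\mathbb F_q^d$, then $a^n$ can be recovered reliably from $\zeta^n$ and a suitable linear function of $a^n$ of any rate above $H(a\mid\zeta)$. Real-valued side information is covered by quantizing it finely.

## V. Two Sensors with Bit Pipes

Let $\mathcal R(D)$ be the set of pairs satisfying
$$R_1\ge\rho_1(D),\qquad R_2\ge\rho_2(D),\qquad R_1+R_2\ge\rho_0(D)+\rho_\oplus(D).\tag{6}$$
This is a Gaussian counterpart of the two-user region of [15]. The following outer bound is proved in the Appendix.

**Proposition 1 (Outer bound).** $\mathcal R^*(D)\subseteq\mathcal R(8D)$.

We state the inner bound for an interface, so that it also serves in Section VI.

**Theorem 1.** For every $D\succ0$ there are rates $r_0,r_1,r_2,r_\oplus\ge0$ satisfying
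$$r_k+r_\oplus\le\rho_k(D)\ \ (k=1,2),\qquad r_\oplus\le\rho_\oplus(D),\qquad r_0+r_1+r_2+r_\oplus\le\rho_0(D),\tag{7}$$
and an $\eta>0$, with the following property. For any $\alpha_1,\alpha_2\ge0$ with $\alpha_1+\alpha_2=1$, and any sufficiently large prime $q$, distortion $2^{12}D$ is attained over an interface of rates
$$(1-\eta)\,(r_1+\alpha_1r_0,\ r_2+\alpha_2r_0,\ r_\oplus)$$
per source sample.

The proof is constructive. As in the scalar scheme of [4], the descriptions are layered. Layer 0 carries what both sensors know about $u$, and layer $k$ carries the rest of what sensor $k$ knows about it. The last layer carries what neither sensor knows alone.

**Scheme (Two-sensor source code).**

*Offline:*

- Replace $u$ by $(4D)^{-1/2}u$, so that $4D=I$, and write $\Gamma_k=\Gamma_k(4D)$.
- Set $A_k=I+\Gamma_k$, $A=I+\Gamma_1+\Gamma_2$ and $B=(A_1^{-1}+A_2^{-1})^{-1}$.
- Set $v_k=\mathbb E[u\mid s_k]$. Assign layer 0 to sensor $j$ on a fraction $\alpha_j$ of the samples.
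- Apply Lemma 3, with fresh dithers, to each row of the table, where
$$\tilde u=B(A_2^{-1}\hat u_1+A_1^{-1}\hat u_2).$$

| Layer | $v$ | $\nu$ | $\tilde v$ | $\Phi$ | $\Psi$ | Output |
|---|---|---|---|---|---|---|
| $0$ | $v_j$ | 1 | $0$ | $A+\Gamma_0$ | $A$ | $\hat u_0$ |
| $k=1,2$ | $v_k$ | 1 | $\hat u_0$ | $9A$ | $9A_{\bar k}$ | $\hat u_k$ |
| $\oplus$ | $F_1s_1+F_2s_2$ | 2 | $\tilde u$ | $78B$ | $156I$ | $\hat u$ |

*Sensor $k$:*

- Computes its integer vectors, reduces them modulo $q$, and applies a linear Slepian–Wolf map to each layer.
- In layer $\oplus$, uses the same map as the other sensor and submits the result as $w_k$. The other layers form its private string.

*Receiver:*

- Decodes the layers in the order $0,1,2,\oplus$, with the dithers and the earlier layers as side information.
- Lifts the residues to $(-q/2,q/2)$ and forms $\hat u$.

*Proof of Theorem 1.* We first suppose that the receiver has the exact integer vectors.

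*Distortion.* By Minkowski's inequality, $\mathcal M(e)\preceq\kappa^2N$ and $\mathcal M(e')\preceq\kappa'^2N$ imply $\mathcal M(e+e')\preceq(\kappa+\kappa')^2N$. Note also that
$$\mathcal M(u-v_k)=\Sigma_{\bar k}\preceq A_{\bar k}\preceq A.$$

In layer 0, $\mathcal M(v_j)\preceq\Sigma_0\preceq A+\Gamma_0$, so Lemma 3 gives $\mathcal M(v_j-\hat u_0)\preceq3A$. The vector $u-v_j$ is independent of $s_j$ and of the dithers. Hence $\mathcal M(u-\hat u_0)\preceq4A$, and $\mathcal M(v_k-\hat u_0)\preceq9A$ for both $k$.

Layer $k$ therefore gives $\mathcal M(v_k-\hat u_k)\preceq27A_{\bar k}$, and so $\mathcal M(u-\hat u_k)\preceq39A_{\bar k}$.

The estimate $\tilde u$ fuses $\hat u_1$ and $\hat u_2$ by covariance intersection [20]. Its error is $BA_2^{-1}(u-\hat u_1)+BA_1^{-1}(u-\hat u_2)$, so
$$\mathcal M(u-\tilde u)\preceq2\cdot39\,B(A_2^{-1}+A_1^{-1})B=78B.$$
The last layer now gives $\mathcal M(u-\hat u)\preceq936I=3744D$.

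*Rates.* By (5), the values of $\mathrm R(\Phi,\Psi)$ in the table are at most
$$r_0=\mathrm C(\Gamma_0+\Gamma_1+\Gamma_2)-\mathrm C(\Gamma_1+\Gamma_2),\qquad r_k=\mathrm C(\Gamma_1+\Gamma_2)-\mathrm C(\Gamma_{\bar k}),\qquad r_\oplus=\omega(\Gamma_1,\Gamma_2).$$
Thus $r_k+r_\oplus=\rho_k(4D)$ and $r_\oplus=\rho_\oplus(4D)$, which gives the first two parts of (7).

The four rates sum to $\mathrm C(\Gamma_0+\Gamma_1+\Gamma_2)$. For $k=1,2$ we have $\Gamma_k\preceq\Sigma_k\preceq\Sigma_0\preceq I+\Gamma_0$. Adding $\Gamma_k$ therefore raises $\mathrm C$ by at most $\frac12\operatorname{rank}\Gamma_k$. Since $\Sigma_k\preceq\Sigma_0$, we also have $\operatorname{rank}\Gamma_k\le\operatorname{rank}\Gamma_0$. Hence
$$r_0+r_1+r_2+r_\oplus\le\rho_0(4D)+\operatorname{rank}\Gamma_0\le\rho_0(D).$$

*Finite fields.* The integer vectors have finite second moments, and hence finite entropies. As $q\to\infty$, their lifted residues converge to them in mean square, and their entropy given the residues tends to zero.

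For large $q$, the distortion under correct decoding is therefore at most $4000D$. The conditional entropy of each non-empty layer also stays below its nominal rate by a fixed margin, which provides $\eta$. Empty layers need no transmission.

By linearity, $w_1+w_2$ is the Slepian–Wolf image of the sum of the two integer vectors of layer $\oplus$. All layers are thus decoded reliably. For fixed $q$ the estimate is bounded, so decoding errors add a vanishing distortion as $n\to\infty$. ∎

If $(R_1,R_2)\in\mathcal R(D)$, then by (7) the two numbers $R_k-r_k-r_\oplus$ are non-negative and sum to at least $r_0$. We can thus choose $\alpha_1,\alpha_2$ so that
$$r_k+\alpha_kr_0+r_\oplus\le R_k,\qquad k=1,2.\tag{8}$$
Sending the private string and $w_k$ over pipe $k$, and recalling Proposition 1, gives the following.

**Corollary 1.** For all sources, all dimensions and all $D\succ0$,
$$\mathcal R(2^{-12}D)\subseteq\mathcal R^*(D)\subseteq\mathcal R(8D).$$

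## VI. Two Sensors over the MIMO MAC

Let $\mathcal F$ be the set of triples $(D,P_1,P_2)$ for which there are matrices $K_k\succeq0$, with $\operatorname{trace}K_k\le P_k$, such that $G_k=H_kK_kH_k^T$ satisfy
$$\begin{aligned}\rho_k(D)&\le b\,\mathrm C(G_k),\qquad k=1,2,\\ \rho_0(D)&\le b\,\mathrm C(G_1+G_2),\\ \rho_0(D)+\rho_\oplus(D)&\le b\,[\mathrm C(G_1)+\mathrm C(G_2)].\end{aligned}\tag{9}$$
The first three inequalities are of cut-set type, and the last is not. The outer bound is proved in the Appendix.

**Proposition 2 (Outer bound).** If $(D,P_1,P_2)$ is achievable, then $(8D,2P_1,2P_2)\in\mathcal F$.

For the inner bound we build an interface over the channel.

**Theorem 2.** Let $K_k\succeq0$ and $G_k=H_kK_kH_k^T$. Suppose that $R_1,R_2,R_\oplus\ge0$ satisfy
$$R_k+R_\oplus\le\mathrm C(G_k)\ \ (k=1,2),\qquad R_1+R_2+R_\oplus\le\mathrm C(G_1+G_2).\tag{10}$$
Then for every $\eta\in(0,1)$ and every sufficiently large prime $q$, the MAC with powers $2^{11}\operatorname{trace}K_k$ provides an interface of rates $(1-\eta)(R_1,R_2,R_\oplus)$ per channel use.

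We absorb $K_k^{1/2}$ into $H_k$. Then $G_k=H_kH_k^T$, and it suffices to keep the input covariances below $2^{11}I$.

The scheme superimposes private codewords on a sum layer, which uses the triangular precoding of [16]. The channel matrices may have any rank. We therefore append to each effective matrix an identity block whose inputs are not transmitted, as in MMSE precoding.

**Scheme (Private messages and a sum over the MIMO MAC).**

*Offline:*

- Label the sensors so that $G_2$ has exactly $d$ eigenvalues above 1, and $G_1$ has at least $d$. Let the rows of $\Pi$ be the corresponding orthonormal eigenvectors of $G_2$. If $d=0$, the sum layer is empty.
- Let $J_1=I$, and let $J_2$ be the orthogonal projection onto the corresponding right singular vectors of $H_2$. Set
$$\bar H_k=H_kJ_k,\qquad \bar G_k=\bar H_k\bar H_k^T,\qquad A_k=I+\bar G_k,\qquad Q_k=(I+\bar H_k^TA_{\bar k}^{-1}\bar H_k)^{-1}.$$
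- Apply the JET to
$$M_k=\big[\,\Pi\bar H_kQ_k^{1/2}\quad I_d\,\big],\qquad k=1,2,$$
to obtain $U$, $V_k$ and $T_k$. Split $V_k$ into an upper block $V_k'$ and its last $d$ rows $V_k''$.
- Set $\Lambda_i=\sqrt{12}\,\min_kT_{k;ii}$. For each $i$, draw one linear code of rate $\frac12[\log(\Lambda_i^2/60)]^+$, common to both sensors.
- Draw independent Gaussian codebooks of covariance $\gamma I$, where $\gamma=2^{11}-1$, for the private strings.

*Sensor $k$:*

- Splits $w_k$ among the $d$ linear codes, obtaining code symbols $c_{k;i}$.
- At each time, for $i=1,\dots,d$ in turn, chooses $t_{k;i}$ in the centered half-open interval of length $\Lambda_i/T_{k;ii}$ so that
$$\sum_{j\le i}T_{k;ij}\,t_{k;j}\equiv\frac{\Lambda_i}{q}c_{k;i}+\theta_{k;i}\pmod{\Lambda_i}.$$
The dithers $\theta_{k;i}$ are independent and uniform on $[0,\Lambda_i)$.
- Transmits its private codeword plus $J_kQ_k^{1/2}V_k't_k$.

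*Receiver:*

- Decodes the private codewords, treating the sum layer as noise, and subtracts them.
- Multiplies the remainder by $U^T\Pi$, subtracts the dithers, reduces entry $i$ modulo $\Lambda_i$, and decodes $w_1+w_2$.

*Proof of Theorem 2.* Given the messages and the codebooks, the dithers make all the $t_{k;i}$ independent and uniform, with variance at most 1. The matrices $J_k$, $Q_k^{1/2}$ and $V_k'$ have norm at most 1. Each input covariance is thus at most $(\gamma+1)I=2^{11}I$.

Write $\bar\omega=\omega(\bar G_1,\bar G_2)$.

*The sum layer.* By Sylvester's determinant identity,
$$\det(M_kM_k^T)=\frac{\det\big(I+\bar H_k^T(A_{\bar k}^{-1}+\Pi^T\Pi)\bar H_k\big)}{\det\big(I+\bar H_k^TA_{\bar k}^{-1}\bar H_k\big)}.$$
The numerator is at least $\det A_k$. For $k=1$ this holds because $A_2^{-1}+\Pi^T\Pi\succeq I$. For $k=2$ it holds because $\Pi^T\Pi\bar H_2=\bar H_2$. The denominator equals $\det(I+\bar G_1+\bar G_2)/\det A_{\bar k}$. Hence
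$$\tfrac12\log\det(M_kM_k^T)\ge\bar\omega,\qquad k=1,2.\tag{11}$$

After the private codewords are removed, multiplication by $U^T\Pi$ gives
$$T_1t_1+T_2t_2+\tilde z,\qquad \tilde z=U^T(\Pi z-V_1''t_1-V_2''t_2).$$
The noise $\tilde z$ is i.i.d. in time, independent of the messages and codebooks, and satisfies $\mathcal M(\tilde z)\preceq3I$. After the modulo operation, entry $i$ is the channel of Lemma 2 with the sum of the two codewords as its input. By (4) and (11), the sum layer supports the rate
$$c_\oplus=\left[\bar\omega-\tfrac d2\log5\right]^+.$$
By Lemma 1, $c_\oplus\le\omega(G_1,G_2)\le\min_k\mathrm C(G_k)$.

*Its interference.* Let $W$ be the received covariance of the sum layer, and let $B=(A_1^{-1}+A_2^{-1})^{-1}$. The Woodbury identity gives
$$\bar H_kQ_k\bar H_k^T=A_{\bar k}-A_{\bar k}(A_{\bar k}+\bar G_k)^{-1}A_{\bar k}\preceq A_{\bar k}-A_{\bar k}(A_1+A_2)^{-1}A_{\bar k}=B.$$
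Thus $W\preceq2B$, and $\operatorname{rank}W\le2d$. Since $1+2\beta\le5\max\{1,\beta/2\}$, (5) yields
$$\mathrm C(W)\le\bar\omega+d\log5.\tag{12}$$

*The private layer.* With Gaussian inputs, Gaussian noise is the worst independent additive noise of a given covariance [21]. The private codewords therefore achieve the interior of the MAC region with bounds
$$f(G)=\mathrm C(\gamma G+W)-\mathrm C(W),\qquad G\in\{G_1,\ G_2,\ G_1+G_2\}.$$
Each such $G$ has at least $d$ eigenvalues $g>1$. For these,
$$\frac{1+\gamma g}{1+2g}\ge\frac{1+\gamma}3>5^4.$$
Hence $\mathrm C(\gamma G)\ge\mathrm C(2G)+2d\log5$, and (12) gives
$$f(G)\ge\mathrm C(2G)-\bar\omega+d\log5.\tag{13}$$
In particular, $f(G_k)\ge\mathrm C(G_k)-c_\oplus$.

Next let $G'=G_2-\bar G_2$. Then $\mathrm C(G_2)=\mathrm C(\bar G_2)+\mathrm C(G')$ and $I+G'\preceq2I$. Therefore
$$\mathrm C(G_1)+\mathrm C(G_2)-\bar\omega=\mathrm C(G_1+\bar G_2)+\mathrm C(G')\le\mathrm C(2G_1+2\bar G_2+G')\le\mathrm C(2G_1+2G_2).$$
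Together with (13), this gives $f(G_1+G_2)\ge\mathrm C(G_1)+\mathrm C(G_2)-2c_\oplus$. We can thus approach the interface rates
$$\big(\mathrm C(G_1)-c_\oplus,\ \mathrm C(G_2)-c_\oplus,\ c_\oplus\big).$$

*Other rates.* Take any triple satisfying (10). If $R_\oplus\ge c_\oplus$, each sensor sends the excess part of $w_k$ privately, and the receiver adds the two parts. This fits because $R_k+R_\oplus\le\mathrm C(G_k)$.

If $R_\oplus<c_\oplus$, sensor $k$ sends a part of its private string, of rate $[R_k-\mathrm C(G_k)+c_\oplus]^+$, through the sum layer. The other sensor puts zeros in those positions. If only one of these two rates is positive, it is at most $c_\oplus-R_\oplus$ by the first part of (10). If both are positive, their sum is at most $c_\oplus-R_\oplus$, because
$$R_1+R_2+R_\oplus\le\mathrm C(G_1+G_2)\le\mathrm C(G_1)+\mathrm C(G_2)-c_\oplus .\qquad∎$$

Combining the two schemes gives the main result.

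**Theorem 3.** If $(D,P_1,P_2)\in\mathcal F$, then $(2^{12}D,2^{11}P_1,2^{11}P_2)$ is achievable. Together with Proposition 2, this characterizes the achievable triples up to a factor $2^{15}$ in distortion and $2^{12}$ in power, for all sources, channels, dimensions and bandwidth ratios.

*Proof.* By (9), $(b\,\mathrm C(G_1),\,b\,\mathrm C(G_2))\in\mathcal R(D)$. Choose $\alpha_1,\alpha_2$ as in (8) for this pair. By (7), (8) and the third inequality of (9), the triple
$$\tfrac1b(r_1+\alpha_1r_0,\ r_2+\alpha_2r_0,\ r_\oplus)$$
satisfies (10). Apply Theorems 1 and 2 with the same $\eta$ and a common large prime $q$. ∎

The constants do not affect the decay exponent at high SNR, which is therefore determined exactly.

**Corollary 2.** Assume $\Sigma_0\ne0$. Let
$$m_k=\operatorname{rank}\Sigma_k\ \ (k=0,1,2),\qquad m_\oplus=m_1+m_2-\operatorname{rank}(\Sigma_1+\Sigma_2),$$
$$n_k=\operatorname{rank}H_k\ \ (k=1,2),\qquad n_0=\operatorname{rank}[H_1\ H_2].$$
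As $P\to\infty$, the infimum of the $\delta$ for which $(\delta I,P,P)$ is achievable is $\Theta(P^{-\chi})$, where
$$\chi=b\,\min\left\{\frac{n_1}{m_1},\ \frac{n_2}{m_2},\ \frac{n_0}{m_0},\ \frac{n_1+n_2}{m_0+m_\oplus}\right\}.$$
Ratios with zero denominator are omitted.

*Proof.* For small $\delta$, we have $\Sigma_k/(2\delta)\preceq\Gamma_k(\delta I)\preceq\Sigma_k/\delta$. Hence $\rho_k(\delta I)=\frac{m_k}2\log\frac1\delta+O(1)$ for $k\in\{0,1,2,\oplus\}$. The three channel terms in (9) are at most $\frac{n_k}2\log P+O(1)$, and white inputs attain these values simultaneously. Now apply Proposition 2 and Theorem 3. ∎

*Example 1.* We adapt a finite-field example from [15]. Let $g_0,g_1,g_2$ be independent standard Gaussians, with $s_k=(g_0,g_k)$ and $u=(g_0,\,g_1+g_2)$. Give each sensor one antenna, and let $n_0=2$ and $b=1$. The cut-set bounds allow $\chi=1$. Since $m_0=2$ and $m_\oplus=1$, the true exponent is $2/3$.

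## VII. Three Sensors

Let $s_1,s_2$ be independent standard Gaussian scalars. For an integer $m\ge2$, let
$$s_3=s_1+s_2,\qquad u=s_1+ms_2.$$
Denote by $R_m(D)$ the least sum-rate of the three sensors over bit pipes. Let $\underline\pi_m$ and $\overline\pi_m$ be the lower and upper limits of $R_m(D)/(\frac12\log\frac1D)$ as $D\to0$.

This is the real version of the four-line instance of Sun [15], who showed by sumset inequalities that its finite-field capacity depends on the arithmetic of the coefficient. A similar effect was found for interference channels in [22].

**Theorem 4.** For every integer $m\ge2$,
$$\frac32+\frac1{8m-6}\ \le\ \underline\pi_m\ \le\ \overline\pi_m\ \le\ \frac32+\frac3{\log m}.$$

The lower bound uses an entropy inequality for dilates, of a known type [23], [24].

**Lemma 4.** Let $X,Y$ be independent random vectors with bounded densities and finite second moments. Let $\Delta=2h(X+Y)-h(X)-h(Y)$. Then
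$$h(mX+Y)\le h(X+Y)+2(m-1)\Delta.$$

*Proof.* If $Z_3$ is independent of $(Z_1,Z_2)$, then
$$h(Z_1-Z_3)+h(Z_3-Z_2)\ge h(Z_1-Z_2,\,Z_3-Z_2)\ge h(Z_1-Z_2)+h(Z_3).\tag{14}$$
Let $Y'$ be an independent copy of $Y$, and let $j\ge1$. Then
$$\begin{aligned}h((j+1)X+Y)&\le h(X+Y-jY')+[h(X+Y)-h(Y)],\\ h(X+Y-jY')&\le h(Y-jY')+[h(X+Y)-h(Y)],\\ h(Y-jY')&\le h(jX+Y)+[h(X+Y)-h(X)].\end{aligned}$$
The first line is (14) for the triple $(X+Y,\,-jX,\,jY')$. The second is the data-processing inequality $I(X;X+Y-jY')\le I(X;X+Y)$. The third is (14) for $(Y,\,jY',\,-jX)$.

The brackets are non-negative, so they total at most $2\Delta$. Induction on $j$ completes the proof. ∎

*Proof of Theorem 4.* For the upper bound, we use the identities
$$m^ju=m^js_3+m^j(m-1)s_2\quad(j\text{ even}),\qquad m^ju=m^{j+1}s_3-m^j(m-1)s_1\quad(j\text{ odd}),$$
for $j=0,\dots,L-1$. Only even powers of $m$ multiply $s_3$, so there are at most $\frac32L+1$ distinct terms on the right. Each is sent modulo 1, rounded to a multiple of $1/(4m)$. The receiver then knows every $m^ju$ modulo 1 to within $1/(4m)$.

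Sensors 1 and 2 also quantize $s_1$ and $ms_2$ with step $1/4$, which determines $u$ to within $1/4$. These indices are conveyed as in the proof of Theorem 1, at a finite rate that does not depend on $D$.

Suppose that $m^ju$ is known to within $1/4$. Since $1/4+1/(4m)<1/2$, the reported residue determines it to within $1/(4m)$. Hence $m^{j+1}u$ is known to within $1/4$. The final error is at most $m^{-L}/4$. Take $L=\lceil\log(1/D)/(2\log m)\rceil$. The sum-rate is $\frac32L\log(4m)+O(1)$, which proves the upper bound.

For the lower bound, take a code of sum-rate $R$ and distortion $D$, with messages $\mu=(\mu_1,\mu_2,\mu_3)$. Source symbols now denote blocks of length $n$. The signs $\lesssim$ and $\approx$ hide terms bounded by $n$ times a constant that depends only on $m$. Put
$$\mu'=(\mu_1,\mu_2),\qquad a=H(\mu'),\qquad c=H(\mu_3\mid\mu'),\qquad \tau=\tfrac n2\log\tfrac1D,$$
so that $a+c\lesssim nR$.

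The distortion constraint gives $h(u\mid\mu)\lesssim-\tau$, and therefore $h(u\mid\mu')\lesssim c-\tau$. Since $\mu_3$ is a function of $s_3$,
$$a\ge h(u\mid s_3)-h(u\mid s_3,\mu)\gtrsim\tau.$$

Given $\mu'$, the vectors $X=s_1$ and $Y=ms_2$ are independent, with bounded densities and finite second moments. Also $h(X\mid\mu')+h(Y\mid\mu')\approx-a$. Let $\bar\Delta$ be the average over $\mu'$ of the quantity $\Delta$ in Lemma 4. Then
$$\bar\Delta\lesssim2c-2\tau+a\lesssim2nR-3\tau.$$
As $mX+Y=ms_3$, Lemma 4 gives
$$h(s_3\mid\mu)=h(s_3\mid\mu')-c\lesssim-\tau+2(m-1)\bar\Delta.$$
Finally, $(u,s_3)$ determines all three messages, so
$$-(a+c)\approx h(u,s_3\mid\mu)\le h(u\mid\mu)+h(s_3\mid\mu)\lesssim-2\tau+2(m-1)(2nR-3\tau).$$
Rearranging gives $(4m-3)\,nR\gtrsim(6m-4)\,\tau$, which is the lower bound. ∎

The least sum-rate in (6) is the logarithm of a semialgebraic function of the parameters. The same is true of any rational combination of log-determinants of semialgebraic matrix functions, optimized over a semialgebraic set of auxiliary matrices of fixed size. No such expression works for three sensors.

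**Corollary 3.** There is no positive semialgebraic function $\varphi(m,D)$ such that
$$\liminf_{D\to0}\frac{\log\varphi(m,D)}{\frac12\log(1/D)}=\underline\pi_m\qquad\text{for all integers }m\ge2.$$
In particular, no such $\log\varphi$ approximates $R_m(D)$ within a constant gap or a constant distortion factor, even with constants that depend on $m$.

*Proof.* The graph of $\varphi$ lies in the zero set of a non-zero polynomial $\sum_{i,j}p_{ij}(m)D^i\varphi^j$. Discard the finitely many $m$ at which some non-zero $p_{ij}$ vanishes.

For any other $m$, the two largest terms of this sum agree in absolute value up to a bounded factor. Every limit point of $\log\varphi/\log(1/D)$ therefore lies in the finite set of ratios $(i-i')/(j-j')$ with $j\ne j'$. Thus $\underline\pi_m$ would take only finitely many values. By Theorem 4, it exceeds $3/2$ for every $m$ and tends to $3/2$, a contradiction. ∎

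## VIII. Discussion: Sharper Constants and More Sensors

For two sensors, a digital interface carrying two private strings and one sum is optimal up to absolute constants. The sum cannot be dropped. With private strings alone, Proposition 1 requires essentially $\rho_0+\rho_\oplus$, rather than $\rho_0$, to fit within the sum-capacity of the channel.

Part of the loss in our constants comes from scalar quantizers, scalar modulo operations and worst-case bounds on correlated errors. High-dimensional lattices and exact covariance calculations should reduce it. The best constants remain open.

For more sensors, Corollary 3 shows that a determinant formula requires further assumptions on the sources. Identifying the source models that admit one is left for further work.

## Appendix: Proof of Propositions 1 and 2

Consider a code with distortion at most $D$, and normalize so that $D=I$. The slack $\epsilon$ of Definition 1 is removed at the end by continuity and compactness. Capital letters denote blocks, and $S=(S_1,S_2)$.

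For bit pipes, let $Y_k$ be the message of sensor $k$. For the MAC, let $Y_k$ be the block of outputs $H_kx_k+z_k$, where $z=z_1+z_2$ is split into two independent Gaussian halves. In both cases $Y=(Y_1,Y_2)$ determines the estimate, and its conditional law given $S$ factors as $p(Y_1\mid S_1)\,p(Y_2\mid S_2)$.

*Cut-set terms.* Suppose that an i.i.d. $\mathcal N(0,\Sigma)$ block is estimated with average error matrix at most $I$. Project onto the eigenvectors of $\Sigma$ with eigenvalue above 1, and apply the maximum-entropy bound. This shows that the block and its estimate have mutual information at least $n\,\mathrm C([\Sigma-I]^+)$.

Apply this to $u$, and to the innovation $u-\mathbb E[u\mid s_{\bar k}]$, which is independent of $s_{\bar k}$. We obtain
$$I(S;\hat U)\ge n\rho_0(I),\qquad I(S_k;Y_k)\ge I(S_k;Y_k\mid S_{\bar k})=I(S_k;Y\mid S_{\bar k})\ge n\rho_k(I).\tag{15}$$

*The overlap term.* We introduce an auxiliary noisy observation, a device that goes back to Ozarow [25]. Let the $d$ rows of $\Pi$ be the orthonormal eigenvectors of $\Sigma_0$ with eigenvalue above 8. Write $\Gamma_k=\Gamma_k(I)$, and set
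$$A=I+\Gamma_1+\Gamma_2,\qquad N=\Pi A\Pi^T.$$
Let $V$ be the block $\Pi u$ plus independent i.i.d. $\mathcal N(0,N)$ noise. If $d=0$, then $V$ is empty. As $V-S-Y$ is a Markov chain,
$$I(S_1;Y_1)+I(S_2;Y_2)\ge I(S;Y)=I(V;Y)+I(S;Y\mid V).\tag{16}$$

Since $A\succeq I$, we have $I+N\preceq2N$, and eigenvalue interlacing gives $\det N\le\det A$. Also $\frac12\log\det(\Pi\Sigma_0\Pi^T)=\rho_0(8I)+\frac32d$. The maximum-entropy bound therefore gives
$$\frac1nI(V;Y)\ge\frac12\log\frac{\det(\Pi\Sigma_0\Pi^T+N)}{\det(I+N)}\ge\rho_0(8I)+d-\mathrm C(\Gamma_1+\Gamma_2).\tag{17}$$

Given $S_2$, the block $Y_2$ is independent of $(S_1,V,Y_1)$. The chain rule thus yields
$$I(S;Y\mid V)=I(S;Y_2\mid V)+I(S;Y_1\mid V,Y_2)\ge\sum_{k=1}^2I(S_k;Y_k\mid V,S_{\bar k}).$$
Each term on the right satisfies
$$I(S_k;Y_k\mid V,S_{\bar k})=I(S_k;Y_k\mid S_{\bar k})-I(V;Y_k\mid S_{\bar k})\ge n\rho_k(I)-I(V;S_k\mid S_{\bar k}).$$
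Because $\Sigma_k\preceq A$,
$$I(V;S_k\mid S_{\bar k})=\tfrac n2\log\det(I+N^{-1}\Pi\Sigma_k\Pi^T)\le\tfrac{nd}2.$$
Substituting these bounds and (17) into (16) gives
$$I(S_1;Y_1)+I(S_2;Y_2)\ge n\,[\rho_0(8I)+\rho_\oplus(I)].\tag{18}$$

*Conclusion.* For bit pipes, $I(S_k;Y_k)\le nR_k$. Proposition 1 follows from (15), (18) and the monotonicity of the source rates.

For the MAC, let $K_k=\frac1{bn}\sum_\ell\mathcal M(x_k[\ell])$ and $G_k=H_kK_kH_k^T$. The maximum-entropy bound and the concavity of $\mathrm C$ give
$$I(S_k;Y_k)\le bn\,\mathrm C(2G_k),\qquad I(S;\hat U)\le bn\,\mathrm C(2G_1+2G_2).$$
The second bound uses $\mathcal M(e+e')\preceq2\mathcal M(e)+2\mathcal M(e')$. By (15) and (18), conditions (9) hold for $8D$ with the matrices $2K_1$ and $2K_2$. This proves Proposition 2. ∎
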